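\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{ex}[tm]{Example}
\newtheorem{rem}[tm]{Remark}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\U{\mathcal{U}}
\def\bT{\mathbf{T}}
\def\e{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\Re{\operatorname{Re}}

\begin{document}

\title{Spectral multiplicity of ergodic transformations in $L^p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A30; 47A16; 46E30}
\keywords{spectral multiplicity; cyclic vectors; $L^p$ spaces; isometric extensions; mixing}

\begin{abstract}
Let $T$ be an ergodic automorphism of a probability space, and let $m_p(T)$ be the least number of functions whose translates by the powers of $T$ span a dense subspace of $L^p$. Does this number depend on $p$? A.~Iwanik and J.~de Sam Lazaro (1991) showed that for Gaussian automorphisms it is the same for all $p>1$. We prove that $m_p(T)=m_2(T)$ for every $T$ and every $2\le p<\infty$, and that the equality fails below the exponent~$2$. Every ergodic isometric extension of a rotation has a cyclic vector in $L^p$ for all $p<2$, whatever its spectral multiplicity. There is also a mixing $T$ with $m_2(T)=\infty$ and $m_p(T)=1$ for all $p<2$.
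\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be an ergodic automorphism of a standard probability space $(X,\mu)$. The same letter denotes the operator $f\mapsto f\circ T$, an invertible isometry of each complex space $L^p=L^p(X,\mu)$, $1\le p<\infty$. How many functions are needed for their translates to span $L^p$?

Write $[f_1,\dots,f_m]_p$ for the closed linear span in $L^p$ of the functions $T^nf_i$, $n\in\Z$, $1\le i\le m$. The {\it $L^p$-multiplicity} $m_p(T)$ is the least $m$ for which this span can be the whole of $L^p$, and is infinite if there is no such $m$. A function $f$ is {\it cyclic} in $L^p$ if $[f]_p=L^p$. Thus $m_2(T)$ is the usual maximal spectral multiplicity, and $m_p(T)\le m_q(T)$ for $p\le q$. Our problem is whether $m_p(T)$ really depends on $p$.

The subject goes back to a question of J.-P.~Thouvenot, who asked whether every ergodic automorphism has a cyclic vector in $L^1$; see the survey \cite{KL}. A.~Iwanik proved that there is no cyclic vector in $L^p$, $p>1$, for ergodic automorphisms of compact abelian groups \cite{Iw1}, and then that positive entropy implies $m_p(T)=\infty$ for all $p>1$ \cite{Iw2}. Iwanik and J.~de Sam Lazaro \cite{IS} proved that a Gaussian automorphism has the same $L^p$-multiplicity for all $p>1$. To our knowledge, no general equality between the numbers $m_p(T)$ was known, and no automorphism was known for which two of them differ.

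In neighbouring problems the exponent does matter. The integer translates of one function can span $L^p(\R)$, $p<\infty$, exactly when $p>2$ (A.~Atzmon and A.~Olevskii \cite{AO}). The first $N$ Walsh functions lie close to a subspace of dimension $o(N)$ in $L^p$ for $p<2$, while independent random variables do not, even in $L^1$ (Yu.~Malykhin \cite{Mal}).

We show that the answer is different on the two sides of $p=2$.

\smallskip
{\bf Theorem \ref{above}.} {\it For every ergodic $T$ and every $2\le p<\infty$, one has $m_p(T)=m_2(T)$. If this number is finite, the same $m_2(T)$ functions can be used for all $p$.}

\smallskip
{\bf Theorem \ref{below}.} {\it Let $T$ be an ergodic isometric extension of a rotation. Then some $F\in L^2$ is cyclic in $L^p$ for every $1\le p<2$.}

\smallskip
The second theorem covers all ergodic Anzai skew products and Heisenberg nilrotations. For instance, for the skew shift $(x,y)\mapsto(x+\alpha,y+x)$ on the torus,
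$$
m_p(T)=1\quad(1\le p<2),\qquad m_p(T)=\infty\quad(2\le p<\infty).
$$
Every finite value occurs in place of $\infty$ (Corollary \ref{all-values}), and the jump from $1$ to $\infty$ also occurs for a mixing automorphism (Example \ref{mixing}). Theorem \ref{below} does not extend to two successive extensions (Example \ref{three}). We do not decide whether $m_p(T)$ can vary inside $[1,2)$, and we do not treat Thouvenot's question for general $T$.

Our use of sums of translates for $p\ge2$ follows the work of E.~Abakumov and Yu.~Kuznetsova \cite{AK} on weighted spaces on groups. They obtain a function with dense translates as a series $\sum_k T_{s_k^{-1}}P_k$. Each pattern $P_k$ is stored where its norm is small and is recovered by $T_{s_k}$, and the weight has to make the cross terms $T_{s_ns_k^{-1}}P_k$ small. Here there is no weight, and functions of $T$ take the place of translations. For $p\ge2$ a pattern is stored as a sum of many translates with random signs, and the signs control the cross terms. For $p<2$ we use unitary functions of $T$ that concentrate a given vector on a set of small measure. This set plays the part of the region where the weight is small.

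\section{Notations and preliminary lemmas}

Let $\T$ be the unit circle. By the spectral theorem, we identify $L^2$ with a direct integral $\int^\oplus_\T\C^{n(z)}\,d\sigma(z)$ on which $T$ is multiplication by $z$. Here $\sigma$ is a probability measure, $n(z)\ge1$, and $m_2(T)$ is the essential supremum of $n(z)$. We write $L^{\infty-}$ for the Fr\'echet space $\bigcap_{p<\infty}L^p$, and $H$ for the orthogonal complement in $L^2$ of the eigenfunctions of $T$.

Let $\U$ be the set of functions $U(z)=\sum_k c_kz^k$ with $\sum|c_k|<\infty$ and $|U|=1$ on $\T$. It is stable under products, complex conjugation and the substitutions $z\mapsto z^q$. The operator $U(T)=\sum c_kT^k$ is bounded on every $L^p$ and unitary on $L^2$. For $f\in L^2$ set
$$
\kappa(f)=\inf_{U\in\U}\|U(T)f\|_1 .
$$
This definition does not require ergodicity. Note that $|\kappa(f)-\kappa(g)|\le\|f-g\|_2$.

The first half of the next proof is a variant of Alexeyev's theorem \cite{Al} on bounded functions of maximal spectral type.

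\begin{lm}\label{spectral}
Suppose that $m=m_2(T)<\infty$. There is a dense set $D\subset (L^{\infty-})^m$ with the following property. For all $f\in D$, $g\in L^2$ and $\e>0$ there are Laurent polynomials $P_1,\dots,P_m$ such that $r=g-\sum_iP_i(T)f_i$ satisfies
$$
\|r\|_2<\e,\qquad \|P_1(T)r\|_2<\e .
$$
\end{lm}

\begin{proof}
Set $E=(L^{\infty-})^m$. For $f\in(L^2)^m$, let $\Delta_f(z)$ be the determinant of the vectors $f_1(z),\dots,f_{n(z)}(z)$. For $\eta>0$ let
$$
O_\eta=\{f\in(L^2)^m:\ \sigma(\Delta_f=0)<\eta\}.
$$
This set is nonempty. It is open, because $f\mapsto\Delta_f$ is continuous for convergence in measure. Hence it contains some $u\in E$. For $f\in E$, the function $t\mapsto\Delta_{f+tu}(z)$ is a polynomial in which $t^{n(z)}$ has the coefficient $\Delta_u(z)$. By Fubini's theorem, $f+tu\in O_\eta$ for almost every $t\in\C$. So $O_\eta\cap E$ is open and dense in $E$, and $D=E\cap\bigcap_kO_{1/k}$ is dense by Baire's theorem.

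Let $f\in D$ and $g\in L^2$. There are Borel functions $a_i$ with $g(z)=\sum_ia_i(z)f_i(z)$ almost everywhere. Set $A=\{z:\max_i|a_i(z)|\le M\}$, with $M$ so large that $\|1_{\T\setminus A}\,g\|_2<\e$. Let $P_i$ run through uniformly bounded sequences of Laurent polynomials converging $\sigma$-almost everywhere to $a_i1_A$. By dominated convergence, $r\to1_{\T\setminus A}\,g$ and $P_1(T)r\to a_11_A1_{\T\setminus A}\,g=0$ in $L^2$.
\end{proof}

Let $\epsilon_1,\epsilon_2,\dots$ be independent symmetric random signs, and set
$$
S_N=\frac1{\sqrt N}\sum_{k=1}^N\epsilon_kT^k,\qquad S_N^*=\frac1{\sqrt N}\sum_{k=1}^N\epsilon_kT^{-k}.
$$
Normalized sums of translates are used in a similar way in $L^p(\R)$ in \cite{FOSZ}, where the cross terms have disjoint supports. Here the cross terms overlap, but asymptotically their sum is controlled by the $L^2$ norm.

\begin{lm}\label{signs}
For $2\le p<\infty$ there is a constant $C_p$ such that, for every $u\in L^p$, each of the sequences
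$$
\E\|S_Nu\|_p,\qquad \E\|S_N^*u\|_p,\qquad \E\|S_NS_N^*u-u\|_p
$$
has upper limit at most $C_p\|u\|_2$.
\end{lm}

\begin{proof}
By the Khintchine--Bonami inequality \cite{Bon}, a polynomial $\xi$ of degree at most two in the signs satisfies $(\E|\xi|^p)^{1/p}\le B_p(\E|\xi|^2)^{1/2}$, where $B_p$ depends only on $p$. We apply this at each point of $X$. Set $A_N=\frac1N\sum_{k=1}^NT^k$ and $A_N^*=\frac1N\sum_{k=1}^NT^{-k}$. The second moments of $S_Nu$ and $S_N^*u$ are $A_N|u|^2$ and $A_N^*|u|^2$. The second moment of
$$
S_NS_N^*u-u=\frac1N\sum_{k<l}\epsilon_k\epsilon_l\,(T^{k-l}u+T^{l-k}u)
$$
is at most $2A_NA_N^*|u|^2$. So each of the three expectations is at most $B_p\|2v_N\|_{p/2}^{1/2}$, where $v_N$ is $A_N|u|^2$, $A_N^*|u|^2$ or $A_NA_N^*|u|^2$. By the mean ergodic theorem, $v_N$ tends to the constant $\|u\|_2^2$ in $L^{p/2}$.
\end{proof}

\section{Cyclicity criteria}

We first give a series construction similar to that of \cite{AK}.

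\begin{lm}\label{series}
Let $E$ be a Fr\'echet space, $D$ a dense subset of $E$, and $\mathcal G$ a countable set of pairs $(g,p)$ with $g\in L^p$. Let $\mathcal Q$ be a family of linear maps on $E$, each continuous into every $L^p$ occurring in $\mathcal G$. Suppose that for all $(g,p)\in\mathcal G$, $f\in D$ and $\e>0$, every neighbourhood of $0$ in $E$ contains a vector $b$ such that
$$
\|Q(f+b)-g\|_p<\e\quad\text{for some }Q\in\mathcal Q .
$$
Then there is $F\in E$ such that $\inf_{Q\in\mathcal Q}\|QF-g\|_p=0$ for all $(g,p)\in\mathcal G$.
\end{lm}

\begin{proof}
The assumption extends to all $f\in E$, since a small vector moves $f$ into $D$. List $\mathcal G$ as $(g_n,p_n)$, repeating each pair infinitely often, and fix a complete invariant metric on $E$. Choose successively $b_n\in E$, at distance less than $2^{-n}$ from $0$, and $Q_n\in\mathcal Q$ so that
$$
\|Q_n(b_1+\dots+b_n)-g_n\|_{p_n}<2^{-n},\qquad \|Q_kb_n\|_{p_k}<2^{-n}\quad(k<n).
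$$
Then $F=\sum_nb_n$ satisfies $\|Q_nF-g_n\|_{p_n}<2^{1-n}$ for all $n$.
\end{proof}

\begin{tm}\label{above}
For every ergodic $T$ and every $2\le p<\infty$, one has $m_p(T)=m_2(T)$. If $m=m_2(T)$ is finite, there are $F_1,\dots,F_m\in L^{\infty-}$ such that $[F_1,\dots,F_m]_p=L^p$ for all $p<\infty$.
\end{tm}

\begin{proof}
Since $m_p(T)\ge m_2(T)$ for $p\ge 2$, it suffices to prove the second statement. We apply Lemma \ref{series} to $E=(L^{\infty-})^m$ and the set $D$ of Lemma \ref{spectral}. The family $\mathcal Q$ consists of the maps $v\mapsto\sum_iQ_i(T)v_i$, where the $Q_i$ are Laurent polynomials. In the pairs $(g,p)$, the exponent is an integer $p\ge2$, and $g$ runs through a countable set of bounded functions that is dense in every $L^p$.

Fix $f\in D$ and $(g,p)$. Increasing $p$, we can assume that the given neighbourhood of $0$ is a ball for the $L^p$ norm. Let $0<\delta<1$, and take $P_i$ and $r$ from Lemma \ref{spectral} with $\e=\delta^2$. Then $r\in L^{\infty-}$. Set
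$$
b=(\delta^{-1}S_N^*r,0,\dots,0),\qquad Qv=\delta S_Nv_1+\sum_{i=1}^mP_i(T)v_i .
$$
As $\sum_iP_i(T)f_i=g-r$ and $P_1(T)$ commutes with $S_N^*$, we have
$$
Q(f+b)-g=\delta S_Nf_1+\delta^{-1}S_N^*P_1(T)r+(S_NS_N^*r-r).
$$
By Lemma \ref{signs},
\begin{align*}
\limsup_{N\to\infty}\,&\E\big(\|b_1\|_p+\|Q(f+b)-g\|_p\big)\\
&\le C_p\big(\delta^{-1}\|r\|_2+\delta\|f_1\|_2+\delta^{-1}\|P_1(T)r\|_2+\|r\|_2\big)
\le C_p\,\delta\,(3+\|f_1\|_2).
\end{align*}
Take $\delta$ small, then $N$ large, and then a suitable choice of signs. This gives the vector $b$ and the map $Q$ required in Lemma \ref{series}.
\end{proof}

For $p<2$ the criterion is of a different kind. The rescaling in its proof is that of the supercyclicity criterion of H.~Salas \cite{Sal}.

\begin{tm}\label{criterion}
Let $T$ be ergodic, and suppose that $\kappa(f)=0$ for all $f$ in a dense subset of $H$. Then some $F\in L^2$ is cyclic in $L^p$ for every $1\le p<2$.
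\end{tm}

\begin{proof}
We apply Lemma \ref{series} to $E=H$ and the maps $cU(T)$, where $c>0$ and $U\in\U$. In the pairs $(g,p)$, the exponent is a rational number in $[1,2)$, and $g$ runs through a countable dense subset of $H$.

Let $\kappa(f)=0$ and $\delta,\e>0$. By H\"older's inequality,
$$
\|U(T)f\|_p\le\|U(T)f\|_1^{2/p-1}\,\|f\|_2^{2-2/p},
$$
so there is $U\in\U$ with $\|U(T)f\|_p<\delta\e$. Set $b=\delta\,\overline U(T)g$ and $Q=\delta^{-1}U(T)$. Then $\|b\|_2=\delta\|g\|_2$ and
$$
\|Q(f+b)-g\|_p=\delta^{-1}\|U(T)f\|_p<\e .
$$
Lemma \ref{series} now gives $F'\in H$ such that $H\subset[F']_p$ for all $p<2$.

Let $(e_n)$ be an orthonormal basis of $H^\perp$ consisting of eigenfunctions. By ergodicity their eigenvalues $\lambda_n$ are distinct. Set $F=F'+\sum_n2^{-n}e_n$. The space $[F]_2$ contains $1_{\{\lambda_n\}}(T)F=2^{-n}e_n$ for each $n$, and so it contains $F'$ too. Therefore $[F]_p\supset L^2$ for all $p<2$.
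\end{proof}

\section{Extensions of rotations}

To verify the condition of Theorem \ref{criterion}, we use products of the functions
$$
U_w(z)=\exp(wz-\overline wz^{-1}),\qquad w\in\C,
$$
which belong to $\U$. Below, $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are the pointwise norm and scalar product of $\C^d$-valued functions.

\begin{lm}\label{first-order}
Let $\tau$ be an automorphism of a probability space $Y$, and let $VF=A\cdot(F\circ\tau)$, where $A$ is a measurable function with values in the unitary $d\times d$ matrices. If $v:Y\to\C^d$ is measurable and $|v|=1$, then almost everywhere
$$
\Big|\,|U_w(V)v|-1-\Re\Big(w\big(\langle Vv,v\rangle-\overline{\langle V^{-1}v,v\rangle}\big)\Big)\Big|\le C|w|^2\qquad(|w|\le1),
$$
where $C$ is an absolute constant.
\end{lm}

\begin{proof}
Since $V$ is an invertible isometry of $L^\infty(Y;\C^d)$, we have
$$
U_w(V)v=v+wVv-\overline wV^{-1}v+O(|w|^2)
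$$
uniformly. It remains to note that $0\le|v+u|-1-\Re\langle u,v\rangle\le|u|^2/2$ for a unit vector $v$ and any $u$.
\end{proof}

An {\it isometric extension of a rotation} is an automorphism of the form
$$
T(x,y)=(x+\alpha,\varphi(x)y)\qquad\text{on } Z\times K/K_0 .
$$
Here $Z$ is a compact metrizable abelian group, $K$ is a compact metrizable group, $K_0$ is a closed subgroup of $K$, and $\varphi:Z\to K$ is measurable. The measure is the product of the invariant probability measures. We assume that $T$ is ergodic, so that $\Z\alpha$ is dense in $Z$.

Fix a $K$-invariant subspace $\mathcal E\subset L^2(K/K_0)$ of finite dimension $d$, and set $M=L^2(Z)\otimes\mathcal E$. Identify $M$ with $L^2(Z;\C^d)$, and write $(Rh)(x)=h(x+\alpha)$. Then $T$ acts on $M$ as $VF=A\cdot RF$, with $A$ unitary at each point. In particular,
\begin{equation}\label{covariance}
\langle V^nF,V^nG\rangle=R^n\langle F,G\rangle,\qquad V^n(hF)=(R^nh)\,V^nF
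\end{equation}
for scalar functions $h$ on $Z$. Multiplication by a character of $Z$ maps eigenfunctions of $T$ to eigenfunctions. Hence $M\cap H$ is invariant under multiplication by characters, and therefore by all functions in $L^\infty(Z)$.

The second half of the next proof is the usual van der Corput argument for Furstenberg's theorem that the Kronecker factor controls double ergodic averages \cite{Fu}.

\begin{lm}\label{dispersion}
Let $v\in M\cap H$ with $|v|=1$, and set $\psi_q=\langle V^qv,v\rangle$. Let $\rho\in L^2(Z)$ be nonnegative, with $\int\rho=1$. For every neighbourhood $W$ of $0$ in $Z$ there is $q\in\Z$ such that $q\alpha\in W$ and
$$
\int_Z\rho\,\big|\psi_q-\overline{\psi_{-q}}\big|^2\ge\frac1d .
$$
\end{lm}

\begin{proof}
Choose a symmetric open neighbourhood $W'$ of $0$ such that $W'+W'\subset W$ and $\|\rho(\cdot+t)-\rho\|_1\le1/(4d)$ for $t\in W'$. Let $\beta\ge0$ be a continuous function supported in $W'$, with $\int\beta=1$. For large $N$ set
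$$
\pi_n=\beta(n\alpha)\Big/\sum_{k=1}^N\beta(k\alpha),\qquad 1\le n\le N .
$$
The denominator is asymptotic to $N$. For a sequence $a(q)$, write
$$
\operatorname{Av}_Na=\sum_{n,k=1}^N\pi_n\pi_k\,a(n-k).
$$
This average involves only integers $q$ with $q\alpha\in W$, and it is symmetric under $q\mapsto-q$. Since
$$
|\psi_q-\overline{\psi_{-q}}|^2=|\psi_q|^2+|\psi_{-q}|^2-2\Re(\psi_q\psi_{-q}),
$$
it suffices to prove that
\begin{equation}\label{two-claims}
\operatorname{Av}_N\int\rho\,|\psi_q|^2\ge\frac3{4d},\qquad \lim_{N\to\infty}\operatorname{Av}_N\int\rho\,\psi_q\psi_{-q}=0 .
\end{equation}

At almost every point, $\sum_n\pi_n(V^nv)(V^nv)^*$ is a positive $d\times d$ matrix of trace $1$. The trace of its square is at least $1/d$. By \eqref{covariance}, this means that
$$
\sum_{n,k}\pi_n\pi_k\,R^k|\psi_{n-k}|^2\ge1/d .
$$
Multiply by $\rho$ and integrate. As $|\psi_q|\le1$ and $\|R^{-k}\rho-\rho\|_1\le1/(4d)$ whenever $\pi_k\ne0$, we get the first part of \eqref{two-claims}.

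For the second part, set $u_q=V^qv\otimes V^{-q}v$. These are unit vectors of the space $L^2(Z;\C^d\otimes\C^d)$; we write $(\cdot,\cdot)$ for scalar products in $L^2$. By \eqref{covariance},
$$
(u_{q+h},u_q)=\int R^q\psi_h\cdot R^{-q}\psi_{-h}=\int R^{2q}\psi_h\cdot\psi_{-h}.
$$
The $R^2$-invariant functions are spanned by the characters $\gamma$ with $\gamma(\alpha)=\pm1$, of which there are at most two. Let $I$ run through intervals of integers. The mean ergodic theorem gives
$$
\limsup_{|I|\to\infty}\Big|\frac1{|I|}\sum_{q\in I}(u_{q+h},u_q)\Big|\le t(h):=\sum_{\gamma(\alpha)=\pm1}|(V^hv,\gamma v)| .
$$
Van der Corput's inequality then shows that, for all $\lambda\in\T$ and $L\ge1$,
$$
\limsup_{|I|\to\infty}\Big\|\frac1{|I|}\sum_{q\in I}\lambda^qu_q\Big\|_2^2\le\frac1{L^2}\sum_{h,h'=1}^Lt(h-h').
$$
The spectral measure of $v\in H$ is continuous, so the right side tends to $0$ as $L\to\infty$, by Wiener's theorem. Hence the left side is $0$.

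Approximating $\beta$ uniformly by linear combinations of characters, we deduce that $\sum_n\pi_nu_{n-k}\to0$ as $N\to\infty$, uniformly in $k$. Thus $\operatorname{Av}_Nu_q\to0$. Since $\int\rho\,\psi_q\psi_{-q}=(u_q,\rho\,v\otimes v)$, this completes the proof of \eqref{two-claims}.
\end{proof}

\begin{lm}\label{gain}
There is $c=c(d)>0$ such that for every $F\in M\cap H$, some $U\in\U$ satisfies
$$
\int_Z|U(V)F|\le(1-c)\int_Z|F| .
$$
\end{lm}

\begin{proof}
Set $\rho=|F|$; we can assume that $\int\rho=1$. We first write $F=\rho v$ with $v\in M\cap H$ and $|v|=1$. The function $v_0=\lim_kF/(\rho+1/k)$ lies in $M\cap H$ and has pointwise norm $1_{\{\rho>0\}}$. By ergodicity, there is a partition $(Z_n)_{n\ge0}$ of $Z$, modulo null sets, with $Z_0=\{\rho>0\}$ and $|V^nv_0|=1$ on $Z_n$. Take $v=\sum_n1_{Z_n}V^nv_0$.

With $C$ as in Lemma \ref{first-order}, fix $\eta=\eta(d)\in(0,1)$ such that
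$$
a:=\eta/\sqrt{2d}-C\eta^2>0 .
$$
By Lemma \ref{dispersion}, there are integers $q_j$ with $q_j\alpha\to0$ for which $\psi_{q_j}-\overline{\psi_{-q_j}}$ has norm at least $1/\sqrt d$ in $L^2(\rho\,dx)$. Its real or its imaginary part then has norm at least $1/\sqrt{2d}$. Apply Lemma \ref{first-order} to $V^{q_j}$ and pass to a subsequence. We obtain $w\in\{\eta,i\eta\}$ such that $\Phi_j=|U_w(V^{q_j})v|$ satisfies
\begin{equation}\label{variance}
\int\rho\,(\Phi_j-1)^2\ge a^2\qquad\text{for all }j .
\end{equation}

Write $U_w=\sum c_kz^k$. For $h\in L^2(Z)$, by \eqref{covariance} and the continuity of translations,
$$
\|U_w(V^{q_j})(hv)-h\,U_w(V^{q_j})v\|_2\le\sum_k|c_k|\,\|R^{kq_j}h-h\|_2\to0 .
$$
Take $h=\rho^{1/2}$. Since $U_w(V^{q_j})$ is unitary, we get $\int\rho\,\Phi_j^2\to1$. Now take $h=\rho$ and use \eqref{variance}:
\begin{align*}
\int|U_w(V^{q_j})F|&=\int\rho\,\Phi_j+o(1)\\
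&=\frac12\int\rho\,\big(1+\Phi_j^2-(\Phi_j-1)^2\big)+o(1)\le1-\frac{a^2}2+o(1).
\end{align*}
So the lemma holds with $c=a^2/4$ and $U(z)=U_w(z^{q_j})$ for a large $j$.
\end{proof}

\begin{tm}\label{below}
Let $T$ be an ergodic isometric extension of a rotation. Then some $F\in L^2$ is cyclic in $L^p$ for every $1\le p<2$.
\end{tm}

\begin{proof}
For $F\in M$, the norm of $F$ in $L^1(X)$ is at most $\int_Z|F|$. The operators $U(V)$ preserve $M\cap H$, so Lemma \ref{gain} can be iterated. It follows that $\kappa=0$ on $M\cap H$.

By the Peter--Weyl theorem, an increasing sequence of spaces $M$ has dense union in $L^2$. The orthogonal projections onto these spaces commute with $T$, and hence preserve $H$. So the union of the spaces $M\cap H$ is dense in $H$, and Theorem \ref{criterion} applies.
\end{proof}

\section{Examples and counter-examples}

\begin{ex}\label{skew}
Let $\alpha$ be irrational and $T(x,y)=(x+\alpha,y+x)$ on $(\R/\Z)^2$. Then $m_p(T)=1$ for $p<2$ and $m_p(T)=\infty$ for $p\ge2$.
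\end{ex}

This map is ergodic, so the first equality is a case of Theorem \ref{below}. The functions $T^ne^{2\pi iky}$, $n\in\Z$, $k\ge1$, are orthonormal, which gives the second.

\begin{cor}\label{all-values}
For every $m\in\{1,2,\dots,\infty\}$ there is an ergodic $T$ with $m_p(T)=1$ for $1\le p<2$ and $m_p(T)=m$ for $2\le p<\infty$.
\end{cor}

\begin{proof}
By \cite{GKLL}, every set of positive integers that contains $1$ and is closed under least common multiples is the essential range of $n(z)$ for some ergodic compact abelian group extension of a rotation. For finite $m$, take the set $\{1,m\}$ and apply Theorems \ref{above} and \ref{below}. For $m=\infty$, use Example \ref{skew}.
\end{proof}

These systems have many eigenfunctions, but the jump at $p=2$ does not depend on that.

\begin{ex}\label{mixing}
There is a mixing automorphism $T$ whose Cartesian powers $T^{\times d}$, $1\le d\le\infty$, satisfy $m_p(T^{\times d})=1$ for $p<2$ and $m_p(T^{\times d})\ge d$ for $p\ge2$.
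\end{ex}

The inequality holds for every $T$ on a nontrivial space, since $L^2(X^d)$ contains $d$ orthogonal invariant copies of the space of mean-zero functions on $X$. The powers of a mixing automorphism are mixing, and functions of finitely many coordinates are dense in $L^2(X^\N)$. By Theorem \ref{criterion}, it therefore suffices to find a mixing $T$ with the following property:
\begin{equation}\label{all-powers}
\text{for $T^{\times d}$ with $d<\infty$, \ $\kappa(f)=0$ for every $f\in L^2(X^d)$ of mean zero.}
\end{equation}

We use staircase transformations. Call a sequence of integers $(r_j)_{j\ge0}$ {\it admissible} if $3\le r_j\le j+3$. Start with the tower $X_0=[0,1)$ of height $h_0=1$. To get $X_{j+1}$, cut $X_j$ into $r_j$ columns of equal width, numbered $0,\dots,r_j-1$, put $i$ new levels on column $i$, and stack the columns in this order. New levels are taken consecutively from $[1,\infty)$.

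The heights satisfy $h_j\ge3^j$, and at step $j$ the Lebesgue measure is multiplied by $1+(r_j-1)/(2h_j)$. So $X=\bigcup X_j$ has bounded measure, and the measure of $X\setminus X_j$ tends to $0$, both uniformly over admissible sequences. The map $T$ that moves each level onto the next is ergodic for the normalized Lebesgue measure. By a theorem of T.~Adams \cite{Ad}, it is mixing if $r_j\to\infty$ and $r_j^2/h_j\to0$. The last condition holds for every admissible sequence.

\begin{lm}\label{stationary}
If an admissible sequence $(r_j)$ is eventually constant, then \eqref{all-powers} holds.
\end{lm}

\begin{proof}
Let $r$ be the eventual value. Let $\tau$ be the odometer on $Y=\{0,\dots,r-1\}^{\N}$, and $\nu$ the uniform measure on $Y$. Set $\xi(y)=y_0+\dots+y_s$, where $s$ is the first index with $y_s\ne r-1$. For $k\in\Z$ define $\xi_k$ by $\xi_0=0$ and $\xi_{k+1}=\xi_k+\xi\circ\tau^k$.

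For large $j$, a point of $X_j$ is determined by its level $l$ and by the numbers $y_0,y_1,\dots$ of the columns containing it at steps $j,j+1,\dots$. This identifies $X_j$ with $\{0,\dots,h_j-1\}\times Y$, the measure being a multiple of the uniform one. By construction $T^{h_j+\xi(y)}(l,y)=(l,\tau y)$. Hence
\begin{equation}\label{return}
T^{kh_j}(l,y)=(l-\xi_k(y),\tau^ky)\qquad\text{if }0\le l-\xi_k(y)<h_j .
\end{equation}

Set $\bT=T^{\times d}$, and $T_n=T^{n_1}\times\dots\times T^{n_d}$ for $n\in\Z^d$. We apply $\tau$, $\xi$, $\xi_k$ to $Y^d$ coordinatewise, and keep the letter $\nu$ for the product measure. For $U=\sum c_kz^k\in\U$ and $y\in Y^d$, define the operator $\Phi(y)=\sum_kc_kT_{-\xi_k(y)}$. We claim that
\begin{equation}\label{limit}
\lim_{j\to\infty}\|U(\bT^{h_j})g\|_1=\int_{Y^d}\|\Phi(y)g\|_1\,d\nu(y),\qquad g\in L^1(X^d).
\end{equation}
The expressions on both sides are continuous in $(c_k)\in\ell^1$ and $g\in L^1$, uniformly in $j$. So it suffices to check \eqref{limit} when $U$ is an arbitrary Laurent polynomial and $g$ is supported in some $X_i^d$ and constant on products of its levels. For $j\ge i$, the restriction of $g$ to $X_j^d$ is then a function $g_j(l)$ of the vector of levels. By \eqref{return}, outside a set of pairs $(l,y)$ whose measure tends to $0$,
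$$
(U(\bT^{h_j})g)(l,y)=\sum_kc_k\,g_j(l-\xi_k(y))=(\Phi(y)g)(l,y')\quad\text{for all }y' .
$$
These functions are uniformly bounded, and $\mu(X_j)\to1$. Integration gives \eqref{limit}.

Let $f$ have mean zero and $\|f\|_2=1$. Apply \eqref{limit} to $U(\bT^{h_{j_L}})\cdots U(\bT^{h_{j_1}})f$, letting $j_L,\dots,j_1$ tend to infinity one after another. All the operators commute, so dominated convergence gives
\begin{equation}\label{iterate}
\kappa(f)\le\int\|\Phi(y^1)\cdots\Phi(y^L)f\|_1\,d\nu^L\le\int G_L^{1/2}\,d\nu^L,
\end{equation}
where $G_L=\|\Phi(y^1)\cdots\Phi(y^L)f\|_2^2$.

Let $\sigma_f$ be the spectral measure of $f$ on $\T^d$ for the action $(T_n)$. This action is ergodic, so $\sigma_f$ has no atom at $\mathbf 1=(1,\dots,1)$. For $\theta\in\T^d$ set $\zeta_\theta=\theta^{-\xi}$, in multi-index notation, and let $V_\theta h=\zeta_\theta\cdot(h\circ\tau)$ on $L^2(Y^d)$. Then $V_\theta^k1=\theta^{-\xi_k}$, and hence
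$$
G_L=\int_{\T^d}\rho_\theta(y^1)\cdots\rho_\theta(y^L)\,d\sigma_f(\theta),\qquad\text{where }\rho_\theta=|U(V_\theta)1|^2 .
$$
Each $\rho_\theta$ is a probability density, because $U(V_\theta)$ is unitary.

We now choose $U$ so that $\rho_\theta\nu\ne\nu$ for $\sigma_f$-almost every $\theta$. On $Y$, the function $\xi\circ\tau-\xi$ equals $1$ when $y_0=0$, and equals $2$ when $(y_0,y_1)=(r-2,1)$. The quotient $(\zeta_\theta\circ\tau)/\zeta_\theta$ is a product of $d$ independent unimodular factors. If it is $1$ almost everywhere, each factor is constant, so $\theta_i=\theta_i^2$ for all $i$. Thus for $\theta\ne\mathbf 1$ the function
$$
V_\theta1-\overline{V_\theta^{-1}1}=\zeta_\theta-\zeta_\theta\circ\tau^{-1}
$$
is nonzero. By Lemma \ref{first-order}, the real-analytic function $w\mapsto\int(|U_w(V_\theta)1|^2-1)^2d\nu$ does not vanish identically. It is therefore nonzero for almost every $w\in\C$. By Fubini's theorem, some $U=U_w$ has the required property.

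Consider the probability measure $P=\int(\rho_\theta\nu)^\N\,d\sigma_f(\theta)$. By the law of large numbers, the set of $\nu$-equidistributed sequences in $Y^d$ has $\nu^\N$-measure $1$ and $P$-measure $0$. So $P$ is singular to $\nu^\N$. Since $G_L$ is the density of $P$ on the first $L$ coordinates, the martingale theorem gives $G_L\to0$ almost everywhere for $\nu^\N$. The functions $G_L^{1/2}$ have $L^2$ norm $1$, so they are uniformly integrable and their integrals tend to $0$. By \eqref{iterate}, $\kappa(f)=0$.
\end{proof}

It remains to let $r_j$ grow slowly, a device used by V.~Ryzhikov \cite{Ry} to pass from non-mixing to mixing examples. By a {\it test function} we mean a function of mean zero, supported in some $X_i^d$, that takes a constant value in $\mathbb Q+i\mathbb Q$ on each product of levels. We construct $0=i_0<i_1<\dots$ and set $r_j=k+3$ for $i_k\le j<i_{k+1}$. At stage $k$ we consider finitely many test functions defined on the towers $X_i$ with $i\le i_k$. We arrange that every test function is considered at all sufficiently late stages.

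Suppose that $i_k$ has been chosen. Let $T'$ be the staircase obtained by setting $r_j=k+3$ for all $j\ge i_k$. By Lemma \ref{stationary}, for each test function $f$ under consideration there is $U_f\in\U$ with
\begin{equation}\label{persist}
\int\big|U_f(T'^{\times d})f\big|<2^{-k},
\end{equation}
the integral being taken for the unnormalized Lebesgue measure.

Let $T$ be any admissible staircase with the same parameters as $T'$ for $j<J$. Then $T=T'$ on $X_J$, except on its top level. For fixed $n$, the functions $(T^{\times d})^nf$ and $(T'^{\times d})^nf$, extended by zero, therefore agree outside a set whose measure tends to $0$ as $J\to\infty$, uniformly in $T$. They are bounded by $\|f\|_\infty$, and the coefficients of $U_f$ are summable. Hence, for some $J>i_k$, all the inequalities \eqref{persist} remain true with any such $T$ in place of $T'$. Set $i_{k+1}=J$.

The resulting sequence is admissible and tends to infinity, so $T$ is mixing. By \eqref{persist}, $\kappa$ vanishes on the test functions. These are dense among the functions of mean zero, so \eqref{all-powers} holds. This completes Example \ref{mixing}.

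\begin{ex}\label{three}
Theorem \ref{below} fails for two successive circle extensions of a rotation. If $\alpha$ is irrational and $T(x,y,z)=(x+\alpha,y+x,z+y)$ on $(\R/\Z)^3$, then $m_p(T)=\infty$ for all $p\ge4/3$.
\end{ex}

As in \cite{Iw1}, the obstruction comes from thin sets of characters. Set $f_j=e^{2\pi i(z+jx)}$. Up to a unimodular constant, $T^nf_j$ is the character with frequency $\big(j+\binom n2,\,n,\,1\big)$. Thus the functions $T^nf_j$, $n,j\in\Z$, are orthonormal. For fixed $j$, the sum of two such frequencies determines the unordered pair of indices. It follows that $\|g\|_4^4\le2\|g\|_2^4$ for all $g\in[f_j]_2$.

By duality, the orthogonal projection onto $[f_j]_2$ extends to a bounded map from $L^{4/3}$ onto $[f_j]_2$ that commutes with $T$. Summing over $1\le j\le m$, we get such a map onto $[f_1,\dots,f_m]_2$, a space of spectral multiplicity $m$. It sends generating families to generating families. Hence $m_{4/3}(T)\ge m$ for every $m$.

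\begin{rem}
We do not know the value of $m_1(T)$ in Example \ref{three}. If it is finite, then $m_p(T)$ can also jump inside $[1,2)$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{AK}
Abakumov, E.; Kuznetsova, Yu. Density of translates in weighted $L^p$ spaces on locally compact groups. {\it Monatsh. Math.} {\bf 183} (2017), 397--413.
\bibitem{Ad}
Adams, T.~M. Smorodinsky's conjecture on rank-one mixing. {\it Proc. Amer. Math. Soc.} {\bf 126} (1998), 739--744.
\bibitem{Al}
Alexeyev, V.~M. Existence of a bounded function of the maximal spectral type. {\it Ergodic Theory Dynam. Systems} {\bf 2} (1982), 259--261.
\bibitem{AO}
Atzmon, A.; Olevskii, A. Completeness of integer translates in function spaces on $\R$. {\it J. Approx. Theory} {\bf 87} (1996), 291--327.
\bibitem{Bon}
Bonami, A. \'Etude des coefficients de Fourier des fonctions de $L^p(G)$. {\it Ann. Inst. Fourier} {\bf 20} (1970), no.~2, 335--402.
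\bibitem{FOSZ}
Freeman, D.; Odell, E.; Schlumprecht, Th.; Zs\'ak, A. Unconditional structures of translates for $L_p(\R^d)$. {\it Israel J. Math.} {\bf 203} (2014), 189--209.
\bibitem{Fu}
Furstenberg, H. Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions. {\it J. Analyse Math.} {\bf 31} (1977), 204--256.
\bibitem{GKLL}
Goodson, G.~R.; Kwiatkowski, J.; Lema\'nczyk, M.; Liardet, P. On the multiplicity function of ergodic group extensions of rotations. {\it Studia Math.} {\bf 102} (1992), 157--174.
\bibitem{Iw1}
Iwanik, A. The problem of $L^p$-simple spectrum for ergodic group automorphisms. {\it Bull. Soc. Math. France} {\bf 119} (1991), 91--96.
\bibitem{Iw2}
Iwanik, A. Positive entropy implies infinite $L^p$-multiplicity for $p>1$. In: {\it Ergodic theory and related topics III}, Lecture Notes in Math. {\bf 1514}, Springer, 1992, 124--127.
\bibitem{IS}
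Iwanik, A.; de Sam Lazaro, J. Sur la multiplicit\'e $L^p$ d'un automorphisme gaussien. {\it C. R. Acad. Sci. Paris S\'er. I} {\bf 312} (1991), 875--876.
\bibitem{KL}
Kanigowski, A.; Lema\'nczyk, M. Spectral theory of dynamical systems. arXiv:2006.11616.
\bibitem{Mal}
Malykhin, Yu.~V. Widths and rigidity. {\it Sb. Math.} {\bf 215} (2024), no.~4.
\bibitem{Ry}
Ryzhikov, V.~V. Weak limits of powers, simple spectrum of symmetric products, and rank-one mixing constructions. {\it Sb. Math.} {\bf 198} (2007), 733--754.
\bibitem{Sal}
Salas, H.~N. Supercyclicity and weighted shifts. {\it Studia Math.} {\bf 135} (1999), 55--74.
\end{thebibliography}
\end{document}
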